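\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\tS}{\widetilde S}
\newcommand{\tz}{\tilde z}

\title{A short proof of convex cocompactness for purely pseudo-Anosov
subgroups of fibered hyperbolic 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dowdall, Kent and Leininger proved that finitely generated purely
pseudo-Anosov subgroups of fibered hyperbolic $3$-manifold groups are convex
cocompact in the mapping class group of the punctured fiber. They proved the
same for quasiconvex purely pseudo-Anosov subgroups of hyperbolic surface
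group extensions. We prove both theorems, cusps included, by one compactness
argument with geodesic laminations. It replaces the width theorems and the
uniform convex hull estimates on which the original proof rests.
\end{abstract}

\section{Introduction}

Let $S$ be an orientable finite type surface of negative Euler characteristic,
other than the thrice-punctured sphere. Let $z\in S$ and $\pi=\pi_1(S,z)$.
Point pushing gives the Birman exact sequence
\[
1\to\pi\to\Mod(S,z)\to\Mod(S)\to1 .
\]
Let $\C$ be the curve graph of $S\setminus\{z\}$. A subgroup $G<\Mod(S,z)$ is
\emph{purely pseudo-Anosov} if all its infinite order elements are
pseudo-Anosov. It is \emph{convex cocompact} if it is finitely generated and an
orbit map $G\to\C$ is a quasi-isometric embedding. By \cite{Ha,KL1}, this is
equivalent to the definition of Farb and Mosher \cite{FM}.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{DKL}}]\label{main}
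Let $\Gamma<\Mod(S,z)$ be the preimage of $\Theta<\Mod(S)$, and let $G<\Gamma$
be finitely generated and purely pseudo-Anosov. Assume one of the following.
\begin{enumerate}
\item[(a)] $\Theta$ is generated by the monodromy of a finite volume hyperbolic
$3$-manifold $M$, closed or cusped, that fibers over the circle with fiber $S$.
Thus $\Gamma=\pi_1M$.
\item[(b)] $S$ is closed, $\Theta$ is convex cocompact, and $G$ is
quasi-isometrically embedded in $\Gamma$.
\end{enumerate}
Then $G$ is convex cocompact.
\end{theorem}

\paragraph{Previous work.}
Kent, Leininger and Schleimer \cite{KLS} proved the case $G<\pi$. To my
knowledge, the proof in \cite{DKL} is the only previous proof of
Theorem~\ref{main}. Leininger and Russell \cite{LR} extended (a) to all
monodromies, quoting \cite{DKL} for the pseudo-Anosov case, and Ryang \cite{Ry}
treated bundles over tori. The general criterion of \cite{BBKL} requires $G$ to
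be undistorted in the whole mapping class group, which is not given here.

The proof in \cite{DKL} starts from the quasiconvexity of $G$ in a hyperbolic
space $X$ on which $\Gamma$ acts. It invokes the width theorems of the
companion paper \cite{KL2}, which have separate proofs for closed manifolds,
cusped manifolds and general extensions. From these, and in case (a) the
Scott--Swarup theorem \cite{SS}, it deduces that the convex hull of each
subsurface group in a suitable fiber is uniformly quasi-isometrically embedded
in $X$. It then bounds the intersections of these hulls with a neighborhood of
a $G$-orbit, by reducing to finitely generated subgroups of $\pi$ and applying
\cite[Corollary 5.2]{KLS}. This is done once for (a) and again for (b).

\paragraph{What is new.}
The contribution is the proof. All the estimates just listed are replaced by
one qualitative statement, Proposition~\ref{key}: \emph{the Cannon--Thurston
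map never sends the ends of a nonfilling geodesic to two distinct limit points
of $G$.} The proof is in Section~\ref{s:key}. If there were such a geodesic,
its $G$-translates would accumulate. They can do so only inside one coset of
$\pi$, and a close return then gives a reducible element of $G$.

The argument is the same in all cases. It uses no width theorem, no
Scott--Swarup theorem and no metric on a surface bundle, and it reproves the
case $G<\pi$ instead of assuming it. We need only the existence of the
Cannon--Thurston map, not the description of its fibers. Existence is known,
but Section~\ref{s:ct} gives a short complete proof, so that no work is moved
into that citation.

We keep the first step of \cite{DKL}, and with it the only deep inputs: the
tameness and covering theorems in case (a), and the hyperbolicity of $\Gamma$
in case (b). The last step follows the scheme of \cite{KLS,DKL}. Both steps are
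proved below. Elementary facts about Gromov hyperbolic spaces \cite[III.H]{BH}
are used freely. The generalized Scott--Swarup theorem obtained as a by-product
in \cite{DKL} is neither used nor reproved. See \cite{MR} for a proof of it
with Cannon--Thurston maps.

\section{Set-up}

\subsection{Lines and laminations}

Replace the punctures of $S$ by boundary circles, which mapping classes and
isotopies need not fix. Give the resulting compact surface a hyperbolic metric
with geodesic boundary. The universal cover $\tS$ is a convex subset of
$\HH^2$, and its ideal boundary $\partial\pi$ is a circle or a Cantor set. Fix
a lift $\tz$ of $z$ and a closed ball $Q\subset\tS$ about $\tz$ with
$\pi Q=\tS$.

A \emph{line} is a bi-infinite geodesic in $\tS$. We write $xy$ for the line
with ends $x,y\in\partial\pi$, and topologize lines by their unordered pairs of
ends. Two lines \emph{cross} if they meet transversely. Each $a\in\pi\setminus1$
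has an axis $a^-a^+$, and $a$ is \emph{peripheral} if this is a boundary line
of $\tS$. Conjugation by $\gamma\in\Gamma$ is an automorphism of $\pi$ induced
by a homeomorphism of $S$. So $\Gamma$ acts on $\partial\pi$, extending the
action of $\pi$. The resulting action on lines preserves crossing and the set
of boundary lines.

A \emph{lamination} is a nonempty closed $\pi$-invariant set of pairwise
noncrossing lines, its \emph{leaves}, none of which is a boundary line. These
are the lifts of the compact geodesic laminations in the interior of $S$. We
use three textbook facts \cite{CB,CEG}.
\begin{enumerate}
\item[(L1)] The space of laminations is compact in the Hausdorff topology on
$S$. (By the collar lemma they stay a definite distance from $\partial S$.) If
$\lambda_n\to\lambda$, every leaf of $\lambda$ is a limit of leaves of the
$\lambda_n$.
\item[(L2)] Every lamination contains a minimal one. In $S$, every half-leaf of
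a minimal lamination is dense in it.
\item[(L3)] Suppose no leaf of $\lambda$ is an axis. Then each component of
$\tS\setminus\lambda$ either is a finite-sided ideal polygon or has a
\emph{crown} among its sides. A crown is a sequence of leaves $x_ix_{i+1}$,
$i\in\ZZ$, with $bx_i=x_{i+k}$ for some $b\in\pi\setminus1$ and $k\ge1$.
\end{enumerate}
Call a line \emph{nonfilling} if there is a lamination none of whose leaves it
crosses. The set of nonfilling lines is $\Gamma$-invariant. It is closed by
(L1), since crossing is an open condition.

For a vertex $u$ of $\C$, let $K_u<\pi$ be the subgroup represented by loops
disjoint from $u$, and let $\Lambda_u\subset\partial\pi$ be its limit set.
Pushing $z$ along such a loop does not move $u$, so $K_u$ fixes $u$. Also
$K_{\gamma u}=\gamma K_u\gamma^{-1}$, so $\Lambda_{\gamma u}=\gamma\Lambda_u$.
Part (iii) below is the easy half of Kra's theorem \cite{Kr}.

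\begin{lemma}\label{curves}
\textup{(i)} If $u,v$ are adjacent in $\C$, then
$\Lambda_u\cap\Lambda_v\ne\emptyset$.

\textup{(ii)} Every line with both ends in $\Lambda_u$ is nonfilling.

\textup{(iii)} If $a\in\pi\setminus1$ has nonfilling axis, then $a$ is not
pseudo-Anosov. In particular $a\notin G$.
\end{lemma}

\begin{proof}
(i) The component of $S\setminus(u\cup v)$ containing $z$ contains a loop
parallel to $u$ or to $v$. This loop is nontrivial in $\pi$, so
$K_u\cap K_v\neq1$.

(ii) The orbit $K_u\tz$ lies on one side of each lift of $u$. So if $u$ is
essential in $S$, the line crosses no lift of the closed geodesic homotopic to
$u$. Otherwise $u$ cuts off a boundary annulus containing $z$. The line is then
a boundary line, and crosses no lamination.

(iii) It suffices to homotope $a$ off an essential simple closed curve $u$ of
$S$, for then $a$ is conjugate into $K_u$. This is clear if $a$ is a power of a
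simple loop. Otherwise, some complementary component of its closed geodesic
contains a leaf of a lamination. That component is neither a disc nor a
boundary annulus, so it contains such a curve $u$.
\end{proof}

\subsection{The hyperbolic space}

In case (a) let $X=\HH^3$. In case (b) let $X$ be a Cayley graph of $\Gamma$,
which is hyperbolic because $\Theta$ is convex cocompact \cite{Ha,MS}. In both
cases $X$ is a proper geodesic $\delta$-hyperbolic space on which $\Gamma$ acts
properly by isometries. Every nonperipheral $a\in\pi\setminus1$ is loxodromic on
$X$. In case (a) this is because cusp subgroups meet $\pi$ in peripheral
subgroups. Fix $o\in X$, taking $o=1$ in case (b).

\begin{lemma}\label{qc}
The orbit map $G\to X$ is a quasi-isometric embedding.
\end{lemma}

\begin{proof}
In case (b) this is assumed. In case (a) we argue as in \cite{DKL}, where the
idea is credited to Agol. The tameness theorem \cite{Ag,CG} and the covering
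theorem \cite{Ca} give the following standard dichotomy. A finitely generated
subgroup of $\Gamma$ is either geometrically finite or a virtual fiber group.
In the latter case it contains the kernel of a homomorphism $\Gamma'\to\ZZ$,
where $\Gamma'$ has finite index in $\Gamma$.

Suppose $G$ contains such a kernel, and take $u$ essential in $S$. Then $K_u$
is free and nonabelian, so $K_u\cap\Gamma'$ has two noncommuting elements.
Their commutator lies in $G$, has infinite order and fixes $u$, a
contradiction. So $G$ is geometrically finite. It has no parabolics, since a
parabolic of $\Gamma$ lies in a copy of $\ZZ^2$ while a pseudo-Anosov has
virtually cyclic centralizer. Thus $G$ is a convex cocompact Kleinian group.
\end{proof}

Let $\Lambda\subset\partial X$ be the limit set of $G$. By Lemma~\ref{qc} there
is $r$ such that every geodesic with endpoints in $Go\cup\Lambda$ lies in the
closed neighborhood $N_r(Go)$.

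Say that a sequence $(a_n)$ in $\pi$ \emph{tracks} $x\in\partial\pi$ if
$a_n\tz$ tends to $x$ within bounded distance of a geodesic ray. The next lemma
is due to Cannon and Thurston \cite{CT}, Mitra \cite{Mi} and Bowditch
\cite{Bo}. It is proved in Section~\ref{s:ct}.

\begin{lemma}\label{ct}
There is a continuous $\Gamma$-equivariant map
$\iota\colon\partial\pi\to\partial X$ such that $a_no\to\iota(x)$ whenever
$(a_n)$ tracks $x$.
\end{lemma}

Call a line $\ell=xy$ \emph{collapsed} if $\iota(x)=\iota(y)$. Otherwise write
$\ell^*$ for any geodesic of $X$ joining $\iota(x)$ to $\iota(y)$. Collapsed
lines form a closed $\Gamma$-invariant set. Since
$\iota(a^\pm)=\lim a^{\pm n}o$, the axis of a nonperipheral element is
uncollapsed. Bi-infinite geodesics of $X$ meet a common ball exactly when their
pairs of ends stay away from the diagonal. As $\iota$ is continuous and
$\partial\pi$ is compact, we get:
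\begin{enumerate}
\item[$(*)$] A set of uncollapsed lines $\ell$ is relatively compact in the
space of uncollapsed lines if and only if the geodesics $\ell^*$ all meet one
ball in $X$.
\end{enumerate}

\section{The compactness argument}\label{s:key}

The first lemma is a form of the familiar fact that ending laminations fill.

\begin{lemma}\label{fill}
If all leaves of a lamination $\lambda$ are collapsed, then so is every line
that does not cross $\lambda$.
\end{lemma}

\begin{proof}
Such a line is a leaf or lies in a component $U$ of $\tS\setminus\lambda$. So
it suffices to show that $\iota$ is constant on the ideal points of $U$. No
leaf is an axis, so (L3) applies. The claim is clear for a finite-sided
polygon. Otherwise $\iota$ is constant on the vertices $x_i$ of a crown, and by
continuity it takes the same value at their limits $b^\pm$. Hence $b$ is
peripheral. Then $U$ is bounded by the crown and the boundary line $b^-b^+$,
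and has no other ideal points.
\end{proof}

\begin{lemma}\label{coset}
Let $\ell$ be nonfilling, and let $\gamma_n\in\Gamma$ lie in distinct cosets of
$\pi$. If $\gamma_n\ell$ converges to a line $\ell'$, then $\ell'$ is
collapsed.
\end{lemma}

\begin{proof}
Let $\lambda$ be a minimal lamination not crossed by $\ell$. Pass to a
subsequence with $\gamma_n\lambda\to\lambda'$. Then $\ell'$ does not cross
$\lambda'$, so by Lemma~\ref{fill} it suffices to show that all leaves of
$\lambda'$ are collapsed. If one leaf of $\lambda$ is collapsed, then all are,
by minimality, and so are all leaves of $\lambda'$.

Suppose no leaf of $\lambda$ is collapsed. The leaves meeting $Q$ form a
compact set. By $(*)$ and equivariance there is $R$ such that $d(ao,m^*)\le R$
whenever $a\in\pi$ and $m$ is a leaf meeting $aQ$. Given a leaf $m$,
parametrize it by arc length and choose $a_i\in\pi$ with $m(i)\in a_iQ$ for
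$i\in\ZZ$. The sequence $a_io$ has uniformly bounded steps, stays within $R$ of
$m^*$, and converges to the two ends of $m^*$. Hence
$m^*\subset N_{R'}(\pi o)$, with $R'$ independent of $m$.

So for every leaf $m$ of $\gamma_n\lambda$ we have
$d(o,m^*)\ge d(o,\gamma_n\pi o)-R'$. This tends to infinity, because the action
is proper and the cosets are distinct. By $(*)$, every limit of such leaves is
collapsed.
\end{proof}

\begin{proposition}\label{key}
There is no uncollapsed nonfilling line $\ell$ such that both ends of $\ell^*$
lie in $\Lambda$.
\end{proposition}

\begin{proof}
Suppose $\ell$ is one. Since $\ell^*\subset N_r(Go)$, there are infinitely many
distinct $g_n\in G$ such that $g_n\ell^*$ meets the closed ball $B(o,r)$. By
$(*)$ we may assume that $g_n\ell$ converges to an uncollapsed line $\ell'$.
Both ends of $(\ell')^*$ lie in $\Lambda$.

By Lemma~\ref{coset} the $g_n$ lie in finitely many cosets of $\pi$, so we may
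assume they lie in one. Replacing $\ell$ by $g_1\ell$ and $g_n$ by
$g_ng_1^{-1}$, we have $g_n\in G\cap\pi$. Let $\lambda$ be a minimal lamination
not crossed by $\ell$. As $\lambda$ is $\pi$-invariant, it is crossed neither
by the lines $g_n\ell$ nor by $\ell'$.

\smallskip
\emph{Case 1: $\ell'$ is not a leaf of $\lambda$.} Then $\ell'$ lies in a
component $U$ of $\tS\setminus\lambda$. For large $n$ the line $g_n\ell$ meets
$U$, hence lies in $U$. So for large $n\neq k$ the nontrivial element
$g_ng_k^{-1}\in G\cap\pi$ preserves $U$. Its axis lies in the convex set
$\overline U$ and so does not cross $\lambda$. This contradicts
Lemma~\ref{curves}(iii).

\smallskip
\emph{Case 2: $\ell'$ is a leaf of $\lambda$.} We first show that any element
that barely moves $\ell'$ has a power in $G$. We count cosets, as in the study
of widths of quasiconvex subgroups \cite{GMRS}. For an uncollapsed line $m$,
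put
\[
F(m)=\{\gamma G\in\Gamma/G:\text{ both ends of $m^*$ lie in }\gamma\Lambda\}.
\]
Then $F(\gamma m)=\gamma F(m)$ and $G\in F(\ell')$. By $(*)$ there are a
neighborhood $V$ of $\ell'$, consisting of uncollapsed lines, and a number $R$
such that $m^*$ meets $B(o,R)$ for all $m\in V$. If $m\in V$ and
$\gamma G\in F(m)$, then $m^*\subset N_r(\gamma Go)$, so $\gamma Go$ meets
$B(o,R+r)$. Only finitely many cosets do this. Each $\gamma\Lambda$ is closed,
so after shrinking $V$ we have $F(m)\subset F(\ell')$ for all $m\in V$.
Consequently, if $b^{-1}\ell'\in V$, then $b$ permutes the finite set
$F(\ell')$, and a positive power of $b$ lies in $G$.

Now choose $p\in\ell'$ and a geodesic arc $\tau$ perpendicular to $\ell'$ with
midpoint $p$. Make $\tau$ so short that it embeds in $S$ and every leaf of
$\lambda$ meeting it belongs to $V$. Follow $\ell'$ from $p$ until it next
meets a translate $b\tau$ with $b\in\pi$. This happens by (L2), and $b\ne1$
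because $\ell'$ meets $\tau$ only once. Continue along $b\tau$ to $bp$. Since
we stopped at the first return, this path projects to a simple closed curve in
$S$. So the axis of $b$ is nonfilling. But $b^{-1}\ell'$ is a leaf meeting
$\tau$, so a positive power of $b$ lies in $G$. This again contradicts
Lemma~\ref{curves}(iii).
\end{proof}

\section{Proof of Theorem \ref{main}}

For $g\in G$ and $x\in\partial\pi$, let $h_g(x)=(\iota(x)\mid go)_o$ be the
Gromov product. Up to $O(\delta)$, this is the position along $[o,go]$ of the
projection of $\iota(x)$ to that segment. We claim that there is $D>0$ with
\begin{equation}\label{step}
|h_g(x)-h_g(y)|\le D\quad\text{for all $g\in G$ and all nonfilling lines $xy$.}
\end{equation}
Indeed, suppose the left side is a large number $T$. Then $xy$ is uncollapsed.
By thinness of quadrilaterals, $(xy)^*$ has a subsegment of length
$T-O(\delta)$ within $O(\delta)$ of $[o,go]$. This subsegment lies in
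$N_{r'}(Go)$, where $r'=r+O(\delta)$. Translating by $G$, we may put its
midpoint in $B(o,r')$. If $T$ can be arbitrarily large, then by $(*)$ a
sequence of these translated lines, with $T\to\infty$, converges to an
uncollapsed nonfilling line $\ell$. By Arzel\`a--Ascoli, a subsequence of their
geodesics converges to a geodesic $\ell^*\subset N_{r'}(Go)$. Both ends of
$\ell^*$ lie in $\Lambda$, contrary to Proposition~\ref{key}. This proves
\eqref{step}.

Fix a vertex $u$ of $\C$ that is essential in $S$. Then $K_u$ contains a
nonperipheral element, whose axis is nonfilling and uncollapsed. By
Proposition~\ref{key}, one of its ends $x\in\Lambda_u$ has
$\iota(x)\notin\Lambda$. Therefore $E=\sup_{g\in G}h_g(x)$ is finite. The
definition of the Gromov product and the equivariance of $\iota$ give
\[
h_g(gx)=d(o,go)-h_{g^{-1}}(x)+O(\delta)\ge d(o,go)-E-O(\delta).
\]

Let $u=u_0,\dots,u_n=gu$ be a geodesic in $\C$. Put $x_0=x$ and $x_{n+1}=gx$.
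For $1\le i\le n$, choose $x_i\in\Lambda_{u_{i-1}}\cap\Lambda_{u_i}$ by
Lemma~\ref{curves}(i). For $0\le i\le n$ the points $x_i,x_{i+1}$ lie in
$\Lambda_{u_i}$, so by Lemma~\ref{curves}(ii) they are equal or span a
nonfilling line. Summing \eqref{step} gives $h_g(gx)-h_g(x)\le(n+1)D$. Hence
\[
d(o,go)\le D\,\bigl(d_{\C}(u,gu)+1\bigr)+2E+O(\delta).
\]
By Lemma~\ref{qc}, this bounds the word length of $g$ in $G$ linearly in terms
of $d_\C(u,gu)$. The reverse bound holds for any isometric action of a finitely
generated group. So $g\mapsto gu$ is a quasi-isometric embedding. \qed

\section{The Cannon--Thurston map}\label{s:ct}

We prove Lemma~\ref{ct}. The argument is Mitra's ladder construction \cite{Mi},
carried out in the group $\Gamma$. Cusps are handled by Floyd's estimate
\cite{Fl}, summed as in \cite{Ka}. Give $\Gamma$ a left-invariant word metric
$d_\Gamma$ with word length $|\cdot|$. Fix a metric $\rho$ on the compact space
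$X\cup\partial X$. In case (a), take the Euclidean metric of the ball model
centered at $o$. The \emph{ladder} of a line $\ell$ is
\[
L(\ell)=\{\gamma\in\Gamma:\gamma^{-1}\ell\text{ meets }Q\}.
\]

\paragraph{Step 1: ladders are uniformly undistorted.}
For each line $m$, choose $a(m)\in\pi$ so that $a(m)Q$ contains the point of
$m$ nearest to $\tz$. Take $a(m)=1$ if $m$ meets $Q$. Then
$P(\gamma)=\gamma\,a(\gamma^{-1}\ell)$ is a retraction of $\Gamma$ onto
$L(\ell)$.

In the hyperbolic group $\pi$, the element $a(m)$ is a coarse center of the
triangle spanned by $1$ and the ends of $m$. Conjugation by a generator $s$ of
$\Gamma$ is a quasi-isometry of $\pi$ fixing $1$, so it coarsely preserves such
centers. That is, $a(s^{-1}m)=s^{-1}a(m)s\,e$, where $e$ lies in a finite
subset of $\pi$ independent of $m$ and $s$. Taking $m=\gamma^{-1}\ell$ gives
$P(\gamma s)=P(\gamma)se$. So $P$ is $C$-Lipschitz, with $C$ independent of
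$\ell$.

Applying $P$ to a geodesic, we can join any $\gamma,\gamma'\in L(\ell)$ by a
chain in $L(\ell)$ with at most $d_\Gamma(\gamma,\gamma')$ steps, each of
length at most $C$. Among such chains, one with the fewest steps satisfies
\begin{equation}\label{qg}
|i-j|\le d_\Gamma(\gamma_i,\gamma_j)\le C|i-j|.
\end{equation}

\paragraph{Step 2: $\diam_\rho(L(\ell)o)\to0$ as the ends of $\ell$ approach
each other.}
The lines whose ladder contains a given $\gamma$ form a compact set. So
$R=\min\{|\gamma|:\gamma\in L(\ell)\}$ tends to infinity. In case (b),
\eqref{qg} and stability of quasigeodesics show that geodesics between points
of $L(\ell)$ stay at distance at least $R-O(1)$ from $o$. Their endpoints are
therefore uniformly $\rho$-close.

In case (a), choose a $\Gamma$-invariant family of disjoint open horoballs,
missing $o$, on whose complement $\Gamma$ acts cocompactly. (It is empty if $M$
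is closed.) A geodesic segment of length $t$ crossing a horoball can be
replaced by a horospherical path of length $2\sinh(t/2)$. This function is
superadditive and at least $t$. So $o$ and $\gamma o$ are joined outside the
horoballs by a path of length at most $e^{d(o,\gamma o)/2}$. By the
\v Svarc--Milnor lemma, $|\gamma|=O(e^{d(o,\gamma o)/2})$. Along a chain as in
\eqref{qg} we thus have
\[
\rho(\gamma_io,\gamma_{i+1}o)=O\bigl(e^{-d(o,\gamma_io)}\bigr)
=O\bigl(|\gamma_i|^{-2}\bigr).
\]
By \eqref{qg}, at most $2n+1$ indices $i$ have $|\gamma_i|\le n$. So the
indices with $2^kR\le|\gamma_i|<2^{k+1}R$ contribute $O(2^{-k}/R)$ in total.
Summing over $k\ge0$ gives $\diam_\rho(L(\ell)o)=O(1/R)$.

\paragraph{Step 3: the map.}
Let $(a_n)$ track $x$, and let $y\ne x$. The ladder $L(xy)$ contains every
$a\in\pi$ such that $xy$ meets $aQ$. So $a_n$ stays within bounded distance of
$L(xy)$, and all accumulation points of $a_no$ lie in
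$\partial X\cap\overline{L(xy)o}$. As $\partial\pi$ has no isolated points, we
can let $y\to x$. By Step 2, $a_no$ converges to a point $\iota(x)$ that
depends only on $x$. Moreover
$\rho(\iota(x),\iota(y))\le\diam_\rho(L(xy)o)$, so $\iota$ is continuous.

Finally, for $\gamma\in\Gamma$ the sequence $(\gamma a_n\gamma^{-1})$ tracks
$\gamma x$, and $d(\gamma a_n\gamma^{-1}o,\gamma a_no)$ is constant. Hence
$\iota(\gamma x)=\gamma\iota(x)$. \qed

\begin{thebibliography}{GMRS}
\small
\bibitem[Ag]{Ag} I. Agol, \emph{Tameness of hyperbolic 3-manifolds},
arXiv:math/0405568.

\bibitem[BBKL]{BBKL} M. Bestvina, K. Bromberg, A. Kent and C. Leininger,
\emph{Undistorted purely pseudo-Anosov groups}, J. Reine Angew. Math. 760
(2020).

\bibitem[Bo]{Bo} B. Bowditch, \emph{The Cannon--Thurston map for
punctured-surface groups}, Math. Z. 255 (2007).

\bibitem[BH]{BH} M. Bridson and A. Haefliger, \emph{Metric Spaces of
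Non-Positive Curvature}, Springer, 1999.

\bibitem[CG]{CG} D. Calegari and D. Gabai, \emph{Shrinkwrapping and the taming
of hyperbolic 3-manifolds}, J. Amer. Math. Soc. 19 (2006).

\bibitem[Ca]{Ca} R. Canary, \emph{A covering theorem for hyperbolic 3-manifolds
and its applications}, Topology 35 (1996).

\bibitem[CEG]{CEG} R. Canary, D. Epstein and P. Green, \emph{Notes on notes of
Thurston}, in London Math. Soc. Lecture Note Ser. 111, 1987.

\bibitem[CT]{CT} J. Cannon and W. Thurston, \emph{Group invariant Peano
curves}, Geom. Topol. 11 (2007).

\bibitem[CB]{CB} A. Casson and S. Bleiler, \emph{Automorphisms of Surfaces
after Nielsen and Thurston}, Cambridge Univ. Press, 1988.

\bibitem[DKL]{DKL} S. Dowdall, A. Kent and C. Leininger, \emph{Pseudo-Anosov
subgroups of fibered 3-manifold groups}, Groups Geom. Dyn. 8 (2014),
1247--1282; arXiv:1208.2495.

\bibitem[FM]{FM} B. Farb and L. Mosher, \emph{Convex cocompact subgroups of
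mapping class groups}, Geom. Topol. 6 (2002).

\bibitem[Fl]{Fl} W. Floyd, \emph{Group completions and limit sets of Kleinian
groups}, Invent. Math. 57 (1980).

\bibitem[GMRS]{GMRS} R. Gitik, M. Mitra, E. Rips and M. Sageev, \emph{Widths of
subgroups}, Trans. Amer. Math. Soc. 350 (1998).

\bibitem[Ha]{Ha} U. Hamenst\"adt, \emph{Word hyperbolic extensions of surface
groups}, arXiv:math/0505244.

\bibitem[Ka]{Ka} A. Karlsson, \emph{Free subgroups of groups with nontrivial
Floyd boundary}, Comm. Algebra 31 (2003).

\bibitem[KL1]{KL1} A. Kent and C. Leininger, \emph{Shadows of mapping class
groups: capturing convex cocompactness}, Geom. Funct. Anal. 18 (2008).

\bibitem[KL2]{KL2} A. Kent and C. Leininger, \emph{A geometric criterion to be
pseudo-Anosov}, Michigan Math. J. 63 (2014); arXiv:1208.2494.

\bibitem[KLS]{KLS} A. Kent, C. Leininger and S. Schleimer, \emph{Trees and
mapping class groups}, J. Reine Angew. Math. 637 (2009); arXiv:math/0611241.

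\bibitem[Kr]{Kr} I. Kra, \emph{On the Nielsen--Thurston--Bers type of some
self-maps of Riemann surfaces}, Acta Math. 146 (1981).

\bibitem[LR]{LR} C. Leininger and J. Russell, \emph{Pseudo-Anosov subgroups of
general fibered 3-manifold groups}, arXiv:2204.04111.

\bibitem[Mi]{Mi} M. Mitra, \emph{Cannon--Thurston maps for hyperbolic group
extensions}, Topology 37 (1998).

\bibitem[MR]{MR} M. Mj and K. Rafi, \emph{Algebraic ending laminations and
quasiconvexity}, Algebr. Geom. Topol. 18 (2018); arXiv:1506.08036.

\bibitem[MS]{MS} M. Mj and P. Sardar, \emph{A combination theorem for metric
bundles}, Geom. Funct. Anal. 22 (2012).

\bibitem[Ry]{Ry} J. Ryang, \emph{Pseudo-Anosov subgroups of surface bundles
over tori}, arXiv:2505.07848.

\bibitem[SS]{SS} P. Scott and G. Swarup, \emph{Geometric finiteness of certain
Kleinian groups}, Proc. Amer. Math. Soc. 109 (1990).
\end{thebibliography}

\end{document}
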